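\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal bounds between heat conduction and energy diffusion
in one dimensional harmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what energy diffusion implies for heat conduction when the
carriers are waves. Consider any harmonic chain whose masses and springs form a
stationary sequence, with masses bounded below and springs bounded above. We
prove that if the mean square displacement of energy grows as $t^{\alpha}$
$(0<\alpha\le2)$ and the mean conductivity between Langevin baths scales as
$L^{\beta}$, then $3-4/\alpha\le\beta\le\max(\alpha-1,\,2-2/\alpha)$. Every pair
in this region is realized by an explicit chain. The relations
$\beta=2-2/\alpha$ and $\beta=\alpha-1$ proposed earlier thus form the upper edge
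of the region. Subdiffusion always gives a thermal insulator, normal diffusion
allows any $\beta\in[-1,0]$, and superdiffusion forces $\beta>0$ if and only if
$\alpha>4/3$. The region follows from sharper bounds that use all moments of the
displacement. The bounds also hold for tight-binding wires.
\end{abstract}

\maketitle

Suppose we know how fast energy spreads in an isolated one dimensional (1D)
lattice. How much heat will a piece of length $L$ carry between two baths? Does
the exponent in $\langle\Delta x^2\rangle\sim t^\alpha$ fix the exponent in the
conductivity $\kappa\sim L^\beta$? If not, which pairs $(\alpha,\beta)$ are
possible?

Two answers have long been in use. Li and Wang \cite{LW} obtained
$\beta=2-2/\alpha$ from a first passage argument, intended both for particles in
billiard channels and for phonons in lattices; see also the Comment \cite{MS}.
Denisov, Klafter and Urbakh \cite{DKU} obtained $\beta=\alpha-1$ for L\'evy
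walks, whose steady state was later solved by Dhar, Saito and Derrida \cite{DSD}.
Liu et al.\ \cite{Liu} derived an exact identity between the mean square
displacement of energy and the heat current correlation. It gives
$\beta=\alpha-1$ if one assumes that the Green--Kubo integral may be cut off at a
time proportional to $L$.

For waves there is evidence against both formulas. In the critical
Aubry--Andr\'e--Harper chain, Varma, de Mulatier and \v{Z}nidari\v{c} \cite{VMZ}
and Purkayastha et al.\ \cite{PSDK} found numerically a diffusive mean square
displacement together with a subdiffusive steady current. The closest rigorous
result is due to Bruneau, Jak\v{s}i\'c, Last and Pillet \cite{BJLP}: the current
through a long tight-binding sample tends to zero exactly when the bias window
contains no absolutely continuous spectrum. This criterion gives no rate.
Wave packet spreading has also been bounded through the growth of transfer
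matrices \cite{KKL,DT}. To our knowledge, no general inequality between $\alpha$
and $\beta$ has been proved for waves.

In this Letter we find all possible pairs for harmonic chains. No scaling form,
stochastic model of the carriers or cutoff time is assumed. We bound $\kappa(L)$
from below and from above by the spreading of energy in the isolated chain, turn
these bounds into bounds on $\beta$, and then construct chains that attain every
allowed value.

Consider an infinite chain with energy
\begin{equation}
\sum_n\Big[\frac{p_n^2}{2m_n}+\frac{k_n}{2}(y_{n+1}-y_n)^2\Big],
\qquad m_n\ge1,\quad 0<k_n\le1 .
\end{equation}
The only other assumption is that $(m_n,k_n)$ is a stationary sequence. Its
ensemble average is written $\E$. This covers disorder with arbitrary
correlations, and periodic or quasiperiodic chains averaged over their phase. In
the variables $u_n=p_n/\sqrt{m_n}$ and $r_n=\sqrt{k_n}\,(y_{n+1}-y_n)$,
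\begin{equation}
\dot u_n=\sqrt{\frac{k_n}{m_n}}\,r_n-\sqrt{\frac{k_{n-1}}{m_n}}\,r_{n-1},\qquad
\dot r_n=\sqrt{\frac{k_n}{m_{n+1}}}\,u_{n+1}-\sqrt{\frac{k_n}{m_n}}\,u_n .
\end{equation}
Thus $\psi=(\dots,u_n,r_n,u_{n+1},\dots)$ evolves by the orthogonal matrix
$U_t=e^{tA}$, where $A$ is antisymmetric and tridiagonal, and $\|A\|\le2$. Let
$P_n$ project onto the cell $(u_n,r_n)$, and let $P_{\le n}$ and $P_{>n}$ be the
corresponding sums. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and
$\|\cdot\|_1$ for the trace norm. The letter $c$ denotes positive constants
independent of $t$ and $L$.

Energy placed in cell $0$ with a random phase has at time $t$ the mean profile
\begin{equation}
\rho_t(n)=\tfrac12\,\E\|P_nU_tP_0\|_2^2,\qquad \sum_n\rho_t(n)=1 .
\end{equation}
This is the distribution of the displacement $\Delta x$, and
$\langle\cdot\rangle$ denotes its average. By Wick's theorem $\rho_t$ is also the
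normalized equilibrium energy correlation, the quantity used in \cite{Liu}.

We need two elementary facts. First, $U_{-t}=U_t^T$, and $U_{-t}$ is also obtained
from $U_t$ by reversing all $u_n$. Hence, if $P$ and $P'$ project onto sets of
cells, the singular values of $PU_tP'$ do not change under $t\to-t$ or
$P\leftrightarrow P'$. By stationarity $\rho_t$ is even, and counting pairs of
cells gives, for integers $\ell\ge0$,
\begin{equation}
N_t(\ell):=\E\|P_{>\ell}U_tP_{\le0}\|_2^2=\big\langle(|\Delta x|-\ell)_+\big\rangle .
\label{N}
\end{equation}
We also put $S_t(\ell):=\E\|P_{>\ell}U_tP_{\le0}\|_1$. Second,
$P_{>\ell}A^jP_{\le0}$ vanishes for $j\le\ell$, and has rank at most $j$ and norm
at most $2^j$. The Taylor series of $U_t$ therefore gives a light cone,
\begin{equation}
\rho_t(n)\le e^{4et-2|n|},\qquad
S_\tau(\ell)\le c_0e^{-\ell}\quad(0\le\tau\le1),
\label{cone}
\end{equation}
with an absolute constant $c_0$.

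To measure conduction, cut out the masses $1,\dots,L$ $(L\ge2)$ and the springs
between them. Couple the two free ends to Langevin baths with friction $\gamma>0$
and temperatures $T_+$ (left) and $T_-$ (right). Let $A_L$ be the restriction of
$A$ to $(u_1,r_1,\dots,u_L)$. Let $\mathbf e,\mathbf e'$ be the unit vectors of
$u_1,u_L$, and put $\Gamma=\gamma/m_1$ and $\Gamma'=\gamma/m_L$. The drift matrix
$B=A_L-\Gamma\mathbf e\mathbf e^T-\Gamma'\mathbf e'\mathbf e'^T$ is stable, since
no eigenvector of $A_L$ vanishes at an end. The steady covariance of $\psi$ is
$T_-+(T_+-T_-)C$, where
\begin{equation}
C=2\Gamma\int_0^\infty e^{tB}\,\mathbf e\mathbf e^T\,e^{tB^T}dt .
\end{equation}
The analogous integral for the right bath equals $1-C$, so $0\le C\le1$. With
$w=(1-C)\mathbf e$ and $w'=C\mathbf e'$, the equation
$BC+CB^T=-2\Gamma\mathbf e\mathbf e^T$ reads
\begin{equation}
[A_L,C]=-\Gamma(\mathbf ew^T+w\mathbf e^T)+\Gamma'(\mathbf e'w'^T+w'\mathbf e'^T).
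\label{lyap}
\end{equation}
The heat current into the right bath is $g\,(T_+-T_-)$, with
$g=\Gamma'\mathbf e'^Tw'$. The trace of Eq.~(\ref{lyap}) gives
$g=\Gamma\mathbf e^Tw$ as well. Since $C^2\le C$ and $(1-C)^2\le1-C$,
\begin{equation}
\Gamma|w|^2\le g,\qquad \Gamma'|w'|^2\le g .
\label{diss}
\end{equation}
The conductivity is $\kappa(L)=L\,\E g$.

Both bounds use operators that separate left from right. For integers $a\le b$,
call a symmetric matrix $Y$ a {\it switch on} $(a,b]$ if
\[
0\le Y\le1,\qquad YP_{\le a}=P_{\le a},\qquad YP_{>b}=0 .
\]
A switch that nearly commutes with $A$ obstructs transport.

\medskip
{\it A lower bound} on $\kappa$ comes from regarding the steady state itself as a
switch. Let $Y_0$ equal $1$ to the left of the sample, $C$ on the sample, and $0$
to its right. Let $\mathbf f,\mathbf f'$ be the unit vectors of $r_0,r_L$. The
part of $A$ that couples the sample to the outside is
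\[
\sqrt{k_0/m_1}\,(\mathbf f\mathbf e^T-\mathbf e\mathbf f^T)
+\sqrt{k_L/m_L}\,(\mathbf e'\mathbf f'^T-\mathbf f'\mathbf e'^T).
\]
Adding its commutator with $Y_0$ to Eq.~(\ref{lyap}), we find
\begin{equation}
[A,Y_0]=-(hw^T+wh^T)+(h'w'^T+w'h'^T),
\label{comm}
\end{equation}
where $h=\Gamma\mathbf e+\sqrt{k_0/m_1}\,\mathbf f$ and
$h'=\Gamma'\mathbf e'-\sqrt{k_L/m_L}\,\mathbf f'$. By Eq.~(\ref{diss}),
\[
|h|^2|w|^2\le(\gamma/m_1+k_0/\gamma)\,g\le(\gamma+\gamma^{-1})\,g,
\]
and $|h'|^2|w'|^2\le(\gamma+\gamma^{-1})g$ in the same way.

Now move the contacts. Let a subscript $x$ refer to the sample made of the masses
$x+1,\dots,x+L$ of the same infinite chain. The vectors $h_x$ have disjoint
supports, so
\[
\Big\|\sum_xh_xw_x^T\Big\|_2^2=\sum_x|h_x|^2|w_x|^2 .
\]
The other three terms of Eq.~(\ref{comm}) behave in the same way. Hence the
average $\bar Y=L^{-1}\sum_{x=0}^{L-1}Y_x$ satisfies
\[
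\E\|[A,\bar Y]\|_2^2\le\frac{16(\gamma+\gamma^{-1})}{L^2}\sum_{x=0}^{L-1}\E g_x
=16(\gamma+\gamma^{-1})\frac{\kappa(L)}{L^2}.
\]
Since $\bar Y$ is a switch on $(0,2L]$, we have
$P_{>2L}U_tP_{\le0}=P_{>2L}[U_t,\bar Y]P_{\le0}$. Duhamel's formula gives
$\|[U_t,\bar Y]\|_2\le t\|[A,\bar Y]\|_2$. Therefore, for all $L\ge2$ and $t>0$,
\begin{equation}
\kappa(L)\ \ge\ \frac{L^2\,N_t(2L)}{16(\gamma+\gamma^{-1})\,t^2}.
\label{lower}
\end{equation}

\medskip
{\it An upper bound} on $\kappa$ comes from building a switch out of the isolated
dynamics. Let $Y$ be any switch on $(a,b]$ with $1\le a\le b\le L-1$. Then
$Y\mathbf e=\mathbf e$, $Y\mathbf e'=0$ and $[A,Y]=[A_L,Y]$. Multiplying
Eq.~(\ref{lyap}) by $Y$ and taking the trace gives
$2g=\tr(C[A_L,Y])=\tr((C-\frac12)[A_L,Y])$, so that
\begin{equation}
g\le\tfrac14\|[A,Y]\|_1 .
\label{cap}
\end{equation}
Minimizing such commutator norms is the idea behind Voiculescu's quasicentral
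modulus \cite{Voi}. We shall also use dyadic chaining in time, a classical tool
for random paths (see, e.g., \cite{BL}). Waves have no paths, so the chaining has
to be done on operators. We proceed in three steps.

The first step controls the trace norm $S_t$ by the measurable quantity $N_t$. For
integers $\ell,d\ge0$,
\begin{equation}
S_{2t}(\ell+d)\le2S_t(\ell)+N_t(d).
\label{double}
\end{equation}
To see this, write $U_{2t}=U_tU_t$ in $P_{>\ell+d}U_{2t}P_{\le0}$, and divide the
intermediate cells $n$ into three sets: $n>\ell$, $n\le\min(d,\ell)$, and
$d<n\le\ell$. In each of the first two sets one factor $U_t$ crosses at least
$\ell$ cells, so each contributes at most $S_t(\ell)$. The third contributes at
most
\[
\E\big(\|P_{>\ell+d}U_tP_{\le\ell}\|_2\,\|P_{>d}U_tP_{\le0}\|_2\big)\le N_t(d),
\]
by $\|XX'\|_1\le\|X\|_2\|X'\|_2$, the Cauchy--Schwarz inequality and stationarity.

Fix $L\ge20$ and an integer $K\ge1$. For $0\le j\le K$ put
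\begin{equation}
d_j=\Big\lfloor\frac{L}{4(K+1-j)^3}\Big\rfloor,\qquad
D_j=d_0+\dots+d_j,\qquad \sigma_j=2^{-j}S_{2^j}(D_j).
\end{equation}
Then $\sum_jD_j=\sum_j(K+1-j)d_j\le\pi^2L/24$. Equations (\ref{cone}) and
(\ref{double}) give
\begin{equation}
\sigma_j\le c_0e^{-d_0}+\sum_{i=1}^j2^{-i}N_{2^{i-1}}(d_i).
\label{sigma}
\end{equation}

The second step evolves a switch and trims it back to a switch. Let $Z$ be a
switch on a nonrandom interval $(a,b]$; $Z$ itself may depend on the chain. Put
$W=U_tZU_t^T$, $P_-=P_{\le a-D}$, $P_+=P_{>b+D}$ and $Q=1-P_--P_+$. Then
\[
\Phi_{t,D}(Z):=P_-+QWQ
\]
is a switch on $(a-D,b+D]$, and
\[
W-\Phi_{t,D}(Z)=WP_++P_+WQ-(1-W)P_--P_-(1-W)Q .
\]
From $Z=ZP_{\le b}$ we get $\|WP_+\|_1\le\|P_{\le b}U_t^TP_+\|_1$. From
$1-Z=(1-Z)P_{>a}$ we get $\|(1-W)P_-\|_1\le\|P_{>a}U_t^TP_-\|_1$. Both right hand
sides have mean $S_t(D)$, and so
\begin{equation}
\E\|\Phi_{t,D}(Z)-U_tZU_t^T\|_1\le4S_t(D).
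\label{trim}
\end{equation}

The third step averages over time, starting from the longest scale. Define
\[
Z_K=P_{\le\lfloor L/2\rfloor},\qquad
Z_j=\tfrac12\big[Z_{j+1}+\Phi_{2^j,D_j}(Z_{j+1})\big]\quad(j=K-1,\dots,0),
\]
and let $\delta_j=2^{-j}\,\E\|U_{2^j}Z_jU_{2^j}^T-Z_j\|_1$. The matrix
$\Phi_{2^K,D_K}(Z_K)-Z_K$ has norm at most $1$ and rank at most $4D_K\le4L$. By
Eq.~(\ref{trim}), $\delta_K\le4\sigma_K+4L2^{-K}$. For $j<K$ write $U=U_{2^j}$ and
$R=\Phi_{2^j,D_j}(Z_{j+1})-UZ_{j+1}U^T$. Then
\[
UZ_jU^T-Z_j=\tfrac12\big[U^2Z_{j+1}(U^2)^T-Z_{j+1}\big]+\tfrac12\big[URU^T-R\big],
\]
which gives $\delta_j\le\delta_{j+1}+4\sigma_j$. Hence
$\delta_0\le4\sum_{j=0}^K\sigma_j+4L2^{-K}$.

Finally let $Y=\int_0^1\Phi_{\tau,D_0}(Z_0)\,d\tau$. This is a switch on an
interval centered at $\lfloor L/2\rfloor$ with half-width at most
$\sum_{j=0}^KD_j\le\pi^2L/24$, so Eq.~(\ref{cap}) applies to it. The commutator of
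$A$ with the untrimmed integral $\int_0^1U_\tau Z_0U_\tau^Td\tau$ is
$U_1Z_0U_1^T-Z_0$. Equations (\ref{cone}) and (\ref{trim}), with $\|A\|\le2$, then
give $\E\|[A,Y]\|_1\le\delta_0+16c_0e^{-d_0}$. With Eq.~(\ref{sigma}) we obtain
\begin{equation}
\frac{\kappa(L)}{L}\ \le\ \sum_{j=1}^K(K+1-j)\frac{N_{2^{j-1}}(d_j)}{2^j}
+\frac{L}{2^K}+(K+5)c_0e^{-d_0}.
\label{upper}
\end{equation}

\medskip
We now pass to exponents. Let $M_q(t)=\langle(1+|\Delta x|)^q\rangle$ for $q\ge0$,
and define
\begin{equation}
\zeta(q)=\limsup_{t\to\infty}\frac{\ln M_q(t)}{\ln t},\qquad
\alpha=\zeta(2),\qquad
\beta=\limsup_{L\to\infty}\frac{\ln\kappa(L)}{\ln L}.
\end{equation}
These are the usual exponents whenever power laws hold. The function $\zeta$ is
the moment spectrum familiar from strong anomalous diffusion \cite{CMMV}. It is
convex by H\"older's inequality, $\zeta(0)=0$, and its slope lies in $[0,1]$ by
Eq.~(\ref{cone}). Assume that $\zeta$ does not vanish identically, as is the case
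when $\alpha>0$. Then there are unique numbers $q_1,q_2$ with
\[
\zeta(q_1)=1,\qquad\zeta(q_2)=2,
\]
and they satisfy $q_1\ge1$ and $q_1+1\le q_2\le2q_1$.

For $q\ge1$, Eq.~(\ref{N}) gives $N_t(d)\le d^{1-q}M_q(t)$. If $K=O(\ln L)$ and
$L$ is large, then $d_j\ge L/[8(K+1-j)^3]$, and the last term of
Eq.~(\ref{upper}) is smaller than the one before it. Thus
\begin{equation}
\kappa(L)\le cL^{2-q}\sum_{j=0}^{K-1}(K-j)^{3q-2}\,\frac{M_q(2^j)}{2^j}
+\frac{2L^2}{2^K}.
\label{moment}
\end{equation}
The choice $q=q_1$, $K=\lceil q_1\log_2L\rceil$ gives
$\kappa(L)\le L^{2-q_1+o(1)}$.

In the other direction, suppose that $\beta<3-q_2$, and choose
$q_2<q'<q<3-\beta$. Then $\kappa(L)\le cL^{3-q}$, and Eq.~(\ref{lower}) gives
\[
\sum_{|n|\ge3L}\rho_t(n)\le\frac{N_t(2L)}{L}\le c\,t^2L^{-q}\qquad(L\ge2).
\]
Summing against $L^{q'-1}$ yields $M_{q'}(t)\le c(1+t^2)$. Hence $\zeta(q')\le2$,
which contradicts $q'>q_2$. We have proved
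\begin{equation}
\boxed{\;3-q_2\ \le\ \beta\ \le\ 2-q_1\;}
\label{main}
\end{equation}

Suppose that only $\alpha\in(0,2]$ is known. By convexity $\zeta(q)/q$ is
nondecreasing. This gives $q_2\le4/\alpha$, and also $q_1\ge2/\alpha$ when
$\alpha\ge1$. When $\alpha\le1$, the bound on the slope gives
$\zeta(3-\alpha)\le1$, that is, $q_1\ge3-\alpha$. Therefore
\begin{equation}
\boxed{\;3-\frac4\alpha\ \le\ \beta\ \le\
\max\Big(\alpha-1,\ 2-\frac2\alpha\Big)\;}
\label{region}
\end{equation}
where the maximum equals $\alpha-1$ for $\alpha\le1$ and $2-2/\alpha$ for
$\alpha\ge1$. Equations (\ref{main}) and (\ref{region}), together with their
optimality, are our main result.

\medskip
{\it Optimality} is shown by chains made of uniform segments. Fix $s\ge0$,
$\eta\ge0$ and $0\le\theta\le1$. A segment of type $j\ge1$ consists of
$\ell_j=2^j$ equal masses joined by equal springs,
\begin{equation}
m=\ell_j^{(1-\theta)s},\qquad k=\ell_j^{-(1+\theta)s}.
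\end{equation}
Its sound velocity is $v_j=\sqrt{k/m}=\ell_j^{-s}$, and its impedance is
$\sqrt{mk}=\ell_j^{-\theta s}\le1$. Choose the types of successive segments
independently, with probabilities proportional to $j^{-2}\ell_j^{-1-\eta}$. Join
neighboring segments of lengths $\ell,\ell'$ by a spring $e^{-\ell-\ell'}$. The
mean length is finite, so this renewal sequence has a stationary ergodic version.
In it, cell $0$ lies at a uniform position in a segment of type $j$ with
probability $\pi_j\propto j^{-2}\ell_j^{-\eta}$. We claim that the upper limits
defining $\zeta$ and $\beta$ are true limits, and that
\begin{equation}
\zeta(q)=\frac{(q-\eta)_+}{1+s},\qquad \beta=1-\eta-(1+\theta)s .
\label{example}
\end{equation}

To find $\zeta$, call a segment long if its length is at least $\ln^2t$. Delete
from $A$ the couplings to all joining springs that touch a long segment. This
changes $U_t$ by at most $2t\exp(-\frac12\ln^2t)$ in norm, and hence, by
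Eq.~(\ref{cone}), changes $M_q(t)$ by $o(1)$. Each segment is long with
probability at least $(\ln t)^{-c}$. Every moment of the length of a run of short
segments is therefore bounded by a power of $\ln t$. Energy that starts in such a
run stays there, and contributes at most $t^{o(1)}$. Energy that starts in a long
segment stays in it, and obeys Eq.~(\ref{cone}) with $t$ replaced by $v_jt$. With
$\ell_*=t^{1/(1+s)}$ we get
\[
M_q(t)\le t^{o(1)}+c\sum_j\pi_j\min(v_jt,\ell_j)^q
\le t^{o(1)}+c\,\ell_*^{(q-\eta)_+}.
\]

For the reverse inequality choose $j$ with $100\ell_*\le\ell_j<200\ell_*$, so that
$200^{-s}\ell_*\le v_jt\le\ell_j/100$. For energy starting in the middle half of
this segment, the Taylor series of the propagator agrees with that of the infinite
uniform chain up to order $\ell_j/4$. The two evolutions thus differ by
$O(e^{-c\ell_j})$. In the uniform chain the amplitudes are Bessel functions
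$\pm J_n(2v_jt)$, and $\sum_nn^2J_n(2v_jt)^2=2(v_jt)^2$. Together with the light
cone, this shows that a fixed fraction of the energy travels at least $cv_jt$.
Hence $M_q(t)\ge cj^{-2}\ell_*^{q-\eta}$. Since also $M_q\ge1$, the first formula
in Eq.~(\ref{example}) follows.

To find $\beta$, first take a uniform sample with velocity $v$. Let $F$ be the
matrix with ones on the two diagonals next to the main one. Substitution shows
that Eq.~(\ref{lyap}) is solved by
\[
C=\frac12+\frac{\Gamma^2}{2(\Gamma^2+v^2)}
\Big(\mathbf e\mathbf e^T-\mathbf e'\mathbf e'^T-\frac v\Gamma F\Big).
\]
This gives the classical length-independent conductance of an ordered chain
\cite{RLL}, here $g=\gamma k/[2(\gamma^2+mk)]$. As $mk\le1$, it lies between two
constant multiples of $k$. Samples contained in one segment therefore contribute
to $\E g$, up to constant factors,
\[
\sum_j\pi_j\Big(1-\frac{L-1}{\ell_j}\Big)_+\ell_j^{-(1+\theta)s}
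=L^{-\eta-(1+\theta)s+o(1)} .
\]
The remaining samples are of two kinds. If such a sample meets a segment of length
at least $\ln^2L$, it contains a joining spring $k_n\le\exp(-\ln^2L)$. Then
Eq.~(\ref{cap}) with $Y=P_{\le n}$ gives $g\le\sqrt{k_n}/2$. Otherwise it meets at
least $L/\ln^2L$ consecutive segments, all shorter than $\ln^2L$. This has
probability at most $\exp[-L/(\ln L)^c]$, and always $g\le\gamma$. Both
contributions are smaller than any power of $L$, which completes the proof of
Eq.~(\ref{example}).

In these chains $q_1=1+s+\eta$ and $q_2=2+2s+\eta$, so every pair with
$q_1+1\le q_2\le2q_1$ occurs. As $\theta$ goes from $0$ to $1$, the function
$\zeta$ stays fixed, while $\beta$ runs through the whole interval in
Eq.~(\ref{main}). To fix $\alpha$ instead, take $0\le s\le2/\alpha-1$ and
$\eta=2-\alpha(1+s)$. Then
\[
\beta=\alpha-1+s(\alpha-1-\theta).
\]
This equals $\alpha-1$ at $s=0$. At $s=2/\alpha-1$ it equals $2-2/\alpha$ for
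$\theta=0$, and $3-4/\alpha$ for $\theta=1$. By continuity, every point of the
region (\ref{region}) is attained.

The examples also explain the width of the interval (\ref{main}). A slow segment
conducts in proportion to $v$ if its impedance matches the baths, and in
proportion to $v^2$ if its masses are of order one. A similar alternative between
a linear and a quadratic law is known for the Thouless conductance
\cite{AL,BJLP2}. Equation (\ref{main}) shows that no arrangement of masses and
springs, whatever resonances it produces, can move the exponent beyond these two
cases. We now go through the four regimes of diffusion.

\medskip
{\it Ballistic spreading}, $\alpha=2$, gives $\beta=1$. This is the only value of
$\alpha$ that determines $\beta$ by itself.

{\it Normal diffusion}, $\alpha=1$, allows exactly $-1\le\beta\le0$, so it does
not imply the Fourier law. Diffusive scaling of all moments does not imply it
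either: the chains with $s=1$ and $\eta=0$ have $\zeta(q)=q/2$ for every $q$, and
$\beta=-\theta$. The upper half of the Fourier law does survive. Take
$K=\lceil2\log_2L\rceil$ in Eq.~(\ref{moment}). If $M_q(t)\le ct^{q/2}$ for
$t\ge1$ and a single $q>2$, then $\kappa(L)$ is bounded. If this is known only for
$q=2$, then $\kappa(L)\le c\ln^5L$.

{\it Superdiffusion}, $1<\alpha<2$, turns the formula of Li and Wang into an
optimal upper bound. The bound needs no logarithmic correction. If
$\langle\Delta x^2\rangle\le ct^\alpha$ for $t\ge1$, then Eq.~(\ref{moment}) with
$q=2$ and $K=\lceil(2/\alpha)\log_2L\rceil$ gives
\[
\kappa(L)\le cL^{2-2/\alpha}.
\]
A positive $\beta$ is guaranteed precisely when $\alpha>4/3$. Below this threshold
there are superdiffusive thermal insulators. The chains with $\eta=0$, $\theta=1$
and $\frac12<s<1$ have unit masses, $\alpha=2/(1+s)>1$ and $\beta=1-2s<0$. On the
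other hand, the interval (\ref{main}) shrinks to a point exactly when $\zeta$ has
the ballistic slope $1$ between $q_1$ and $q_2$. In particular, if
$\zeta(q)=q-2+\alpha$ for $3-\alpha\le q\le4-\alpha$, as for a L\'evy walk, then
$\beta=\alpha-1$. This proves the relation of \cite{DKU} for every harmonic chain
with such moments.

{\it Subdiffusion}, $\alpha<1$, gives $\beta\le\alpha-1<0$. The prediction of
\cite{LW} that a subdiffusive system is a thermal insulator therefore holds for
all chains in our class. The conductivity can vanish either faster or more slowly
than $L^{2-2/\alpha}$.

\medskip
To compare with published results, we note that Eqs.~(\ref{main}) and
(\ref{region}) also hold for tight-binding wires. Let $H$ be real, symmetric,
uniformly bounded and stationary on a strip of fixed width, and let it couple only
equal or neighboring cells. Put $A=-iH$, and normalize $\rho_t$ by the width.
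Drive the end cells by the usual gain and loss Lindblad terms at a fixed rate
$\Gamma$, as in \cite{VMZ}. The correlation matrix then obeys Eq.~(\ref{lyap}),
with $\mathbf e,\mathbf e'$ replaced by $P_1,P_L$ and transposes by adjoints. The
current is proportional to $g=\Gamma\tr(P_LC)$.

Only two points of the proof need a comment. The symmetry used in Eq.~(\ref{N})
now follows from $U_t^T=U_t$ and $\overline{U_t}=U_{-t}$. In Eq.~(\ref{comm}),
$h=\Gamma P_1+P_0AP_1$ and $h'=\Gamma P_L+P_{L+1}AP_L$, while
$\|w\|_2^2,\|w'\|_2^2\le g/\Gamma$. The ranges of the $h_x$ are orthogonal for $x$
of equal parity, and likewise for $h'_x$, so even and odd $x$ are summed
separately. Elsewhere only the constants change.

For the random dimer model with critical energies inside the band, the time and
disorder averaged moments have the exponents $(q-\frac12)_+$ \cite{JSB}. Time
averaging does not affect $\zeta(q)$ for $q>1$ \cite{note}. Thus $q_1=3/2$ and
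$q_2=5/2$, and Eq.~(\ref{main}) gives $\beta=1/2$. This agrees with the
$\sqrt L$ transparent states found by Dunlap, Wu and Phillips \cite{DWP}.

For the critical Aubry--Andr\'e--Harper chain, the phase averaged data give
$\alpha\approx1$ on accessible time scales \cite{VMZ,PSDK}. With Lindblad
contacts, Ref.~\cite{VMZ} reports a current proportional to $L^{-1.29}$ along one
resonant sequence of lengths. With tight-binding leads, Ref.~\cite{PSDK} reports
$L^{-1.27}$ at Fibonacci lengths and $L^{-1.4}$ at generic lengths. Both earlier
formulas require $L^{-1}$. The reported exponents lie inside the range from
$L^{-2}$ to $L^{-1}$ allowed by Eq.~(\ref{region}).

To summarize, we have found the exact set of diffusion and conduction exponents of
harmonic chains. (1) The moments of the displacement confine $\beta$ to
$[3-q_2,\,2-q_1]$, and chains with the same moment exponents fill this interval.
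(2) The relations $\beta=2-2/\alpha$ and $\beta=\alpha-1$ are the optimal upper
bounds for $\alpha\ge1$ and $\alpha\le1$, respectively. (3) The optimal lower bound
is $3-4/\alpha$, so superdiffusion with $\alpha<4/3$ is compatible with a vanishing
conductivity. (4) Subdiffusion always gives an insulator.

These statements concern averaged quantities. In our examples the averages are
dominated by rare long segments, and a typical sample conducts less. The lower
bound uses the contacts specified above, and other baths are known to change
$\beta$ \cite{Dhar}. Both proofs use the linearity of the dynamics. It would be
interesting to know which of the bounds survive in anharmonic lattices.

\begin{thebibliography}{99}
\bibitem{note} Write $U_t=U_{t-\tau}(P_{\le\ell}+P_{>\ell})U_\tau$. This gives
$N_t(2\ell)\le2N_{t-\tau}(\ell)+2N_\tau(\ell)$, and hence
$N_t(2\ell)\le(4/t)\int_0^tN_\tau(\ell)\,d\tau$. For $q>1$, Eq.~(\ref{N}) shows
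that $M_q(t)$ is comparable to $1+\sum_{\ell\ge0}(1+\ell)^{q-2}N_t(\ell)$. Thus
$M_q(t)$ is at most a constant times its own average over $[0,t]$. Conversely,
averaging cannot increase the upper growth exponent.
\end{thebibliography}

\end{document}
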